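\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\x{{\tt x}}
\def\trop{\operatorname{trop}}
\def\diag{\operatorname{diag}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\D{\mathscr{D}}
\def\R{\mathcal{R}}
\def\Id{\mathrm{Id}}
\def\LSym{\mathrm{LSym}}
\def\Frac{\mathrm{Frac}}
\def\sl{\mathfrak{sl}}
\def\bg{\mathbf{g}}
\def\bM{\mathbf{M}}
\newcommand\defn[1]{{\bf #1}}

\title{Rigged configurations as tropical spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam, Pylyavskyy and Sakamoto conjectured that all shapes of the rigged configuration of a tensor product of one-row crystals are tropicalizations of ratios of cylindric loop Schur functions, and proved this for the first shape. We prove the conjecture. It follows from a piecewise-linear description of the entire rigged configuration bijection, riggings included, for arbitrary tensor products of Kirillov--Reshetikhin crystals of type $\hat\sl_n$. A path is lifted to a polynomial matrix. The shapes come from the roots of its corner minors, and the riggings from residues at these roots. For one-row crystals we also express the riggings through loop Schur functions.
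\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The rigged configuration bijection $\Phi$ \cite{KKR,KSS,DS} is defined on tensor products $B^{r_1,s_1}\otimes\cdots\otimes B^{r_m,s_m}$ of Kirillov--Reshetikhin crystals of type $\hat\sl_n$. To an element $p$ it assigns partitions $\nu^{(1)},\ldots,\nu^{(n-1)}$, called shapes, with an integer rigging attached to each part. These data are invariant under the combinatorial $R$-matrix, and they linearize the box-ball system \cite{KOSTY}. The map $\Phi$ is given by an algorithm which reads $p$ one letter at a time, and one would like a closed formula for its output.

For one-row crystals, a piecewise-linear formula for $\Phi^{-1}$ was found in \cite{KSY}. In the forward direction, Lam, Pylyavskyy and Sakamoto \cite{LPS} introduced cylindric loop Schur functions and conjectured that
\begin{equation}\label{eq:conj}
\nu^{(a)}_k=\trop\left(\frac{s^{(0)}_{\D_a(\lambda(a,k-1))}}{s^{(0)}_{\D_a(\lambda(a,k))}}\right)
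\end{equation}
for all $a$ and $k$ (the notation is recalled in Section \ref{sec:rowstatements}). They proved the case $a=1$, using the description of the shapes by energy functions in \cite{S1}. They also posed the problem of finding ratios of loop symmetric functions which tropicalize to the riggings.

Scrimshaw \cite{Scr} later conjectured a formula for the riggings in terms of loop Schur functions, and proved it for a single tensor factor. Greene-type formulae for soliton lengths appear in \cite{LLPS} and, for a two-dimensional extension of the box-ball system, in \cite{IMSS}. We know of no earlier proof of \eqref{eq:conj} for $a\geq2$, or of a formula of this kind for the riggings.

In this paper we treat shapes and riggings together, and we allow arbitrary rectangles. We lift $p$ to a polynomial matrix $M(t)$. For each $a$, a ratio of two minors of $M(t)$ has the form
$$
\chi_a(z)=\sum_i\frac{c_iw_i}{z+w_i},\qquad z=\pm t .
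$$
Roughly speaking, the $w_i$ tropicalize to the parts of $\nu^{(a)}$ and the $c_i$ to their riggings. The precise statement, Theorem \ref{thm:main}, recovers all of $\Phi(p)$ from tropicalizations of explicit subtraction-free rational functions.

For one-row crystals this gives the conjecture \eqref{eq:conj} in full (Theorem \ref{thm:conj}). It also settles the problem on riggings, whose answer depends on how the riggings are listed. In increasing order, they are tropicalizations of ratios of loop symmetric functions. In the order of the parts of $\nu^{(a)}$, they are not in general tropicalizations of any rational functions (Proposition \ref{prop:jump}), but they are given by loop Schur functions of sufficiently large shape (Theorem \ref{thm:rig}). The idea of using loop Schur functions of growing shape is due to Scrimshaw. We do not claim that our shapes agree with his.

We now outline the proof. Every path is built from the empty path by two operations: applying a Kashiwara operator, and placing a highest weight tableau on the left. Their effect on $\Phi(p)$ is known \cite{Sch,S2,KOSTY}, and we show that their geometric lifts have the same effect on the poles and residues of $\chi_a$. The main step is a lemma on the substitution $\chi\mapsto\chi/(1-c\chi)$, from which Schilling's rule for Kashiwara operators on rigged configurations emerges.

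Several ingredients come from elsewhere. The matrices of rectangular tableaux are, up to conventions, those of Frieden \cite{F1,F2}, who built on \cite{BK,NY}. We prove the properties of them that we need. Poles and residues of ratios of minors are classical coordinates in integrable systems \cite{Mo,Sk} and on spaces of based maps to flag varieties \cite{FKMM}. The use of Hurwitz matrices in Section \ref{sec:hurwitz} is also classical; see \cite{HT}.

The paper is arranged as follows. Section \ref{sec:RC} collects the facts on crystals and rigged configurations that we use. In Section \ref{sec:lifts} we lift tableaux to matrices. In Section \ref{sec:results} we state the formulae and give examples. Section \ref{sec:proof} proves the main theorem, and Section \ref{sec:rows} deduces the results on loop Schur functions.

\section{Crystals and rigged configurations}\label{sec:RC}
\subsection{Crystals}\label{sec:crystals}
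Fix $n\geq2$, and write $[i,j]=\{i,i+1,\ldots,j\}$ and $[n]=[1,n]$. For $1\leq r<n$, the crystal $B^{r,s}$ consists of the semistandard tableaux with $r$ rows, $s$ columns and entries in $[n]$. Row $k$ of such a tableau has its entries in $[k,k+n-r]$. Let $u^{r,s}$ be the tableau whose $k$-th row is filled with $k$. We allow $s=0$, in which case $B^{r,0}$ contains only the empty tableau. A \defn{path} is an element
$$
p=b_1\otimes\cdots\otimes b_m\in B^{r_1,s_1}\otimes\cdots\otimes B^{r_m,s_m}.
$$

We use the Kashiwara operators $\tilde e_a,\tilde f_a$ only for $1\leq a<n$, with Kashiwara's convention for tensor products, as in \cite{LPS}. List the rows of $b_1$ from top to bottom, then those of $b_2$, and so on, as $p_1,p_2,\ldots$. Let $\varphi_a(p_i)$ and $\varepsilon_a(p_i)$ be the numbers of letters $a$ and $a+1$ in $p_i$, and put
\begin{equation}\label{eq:eta}
\eta_i=\varepsilon_a(p_i)-\sum_{j<i}\bigl(\varphi_a(p_j)-\varepsilon_a(p_j)\bigr).
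\end{equation}
Then $\varepsilon_a(p)=\max_i\eta_i$. If this number is positive, $\tilde e_a$ changes a letter $a+1$ to $a$ in the first row attaining the maximum. Otherwise $\tilde e_ap=0$. In particular, if $\tilde e_ap=0$ for all $a$, then $b_1=u^{r_1,s_1}$.

\subsection{The rigged configuration bijection}
For each \defn{color} $a\in[n-1]$, the rigged configuration $\Phi(p)$ contains a multiset of \defn{strings} $(\nu^{(a)}_i,J^{(a)}_i)$, each consisting of a positive \defn{length} and an integer \defn{rigging}. The lengths form the partition $\nu^{(a)}$. It is convenient to adjoin \defn{empty strings} $(0,0)$ when needed. The empty path has no strings, and factors $B^{r,0}$ are ignored.

For the algorithm defining $\Phi$ we refer to \cite{KSS,DS,S2}, or to \cite[Section 3.3]{LPS} for one-row crystals. The proof of the main theorem uses only the following two properties.

\begin{theorem}[\cite{Sch,DS,S2}]\label{thm:f}
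Let $\xi$ be the least rigging among the strings of color $a$ in $\Phi(p)$, an empty string included. Let $\ell$ be the greatest length of such a string with rigging $\xi$. Then $\tilde e_ap=0$ if and only if $\xi=0$. If $\tilde f_ap\neq0$, then $\Phi(\tilde f_ap)$ is obtained from $\Phi(p)$ as follows.
\begin{enumerate}
\item One string $(\ell,\xi)$ of color $a$ becomes $(\ell+1,\xi-1)$.
\item The other strings of color $a$ and length greater than $\ell$ have their riggings lowered by $2$.
\item The strings of color $a\pm1$ and length greater than $\ell$ have their riggings raised by $1$.
\end{enumerate}
\end{theorem}

The rule is Schilling's, and a complete proof that it commutes with $\Phi$ for arbitrary rectangles is in \cite{S2}. Since $\tilde f_a$ lowers $\xi$ by exactly one, we have $\varepsilon_a(p)=-\xi$.

\begin{lemma}[{see \cite{KOSTY}}]\label{lem:uRC}
The rigged configuration $\Phi(u^{r,s}\otimes p)$ is obtained from $\Phi(p)$ by replacing each string $(\ell,J)$ of color $r$ with $(\ell,J+\min(s,\ell))$.
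\end{lemma}
\begin{proof}
The algorithm reads $u^{r,s}$ first and creates no strings. From then on, this factor adds $\min(s,\ell)$ to the vacancy number of color $r$ and length $\ell$. The steps of the algorithm depend only on the lengths and on the differences between vacancy numbers and riggings. These data therefore evolve in the same way for both paths.
\end{proof}

\section{Geometric lifts of rectangular tableaux}\label{sec:lifts}
\subsection{Valuations and tropicalization}
Let $\K$ be the field of real Puiseux series in $q$, with valuation $v$, ordered by the sign of the leading coefficient. It is real closed, and $v(f+f')=\min(v(f),v(f'))$ when $f,f'>0$. By a \defn{unit} we always mean a positive element of valuation zero.

For a nonzero Laurent polynomial $f$, let $\trop f(x)$ be the minimum of $\alpha\cdot x$ over the exponents $\alpha$ occurring in $f$. Put $\trop(f/f')=\trop f-\trop f'$. For a subtraction-free function this is the usual \defn{tropicalization}. In all cases $\trop f(x)$ is the valuation of $f$ at the point $(\epsilon_iq^{x_i})$, for generic positive real numbers $\epsilon_i$.

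\subsection{Periodic matrices}
As in \cite{LP}, we identify an $n\times n$ polynomial matrix $M(t)$ with the $\Z\times\Z$ matrix $\bM$ given by
$$
\bM_{i+n,j+n}=\bM_{ij},\qquad M(t)_{ij}=\sum_k\bM_{i,j+kn}t^k .
$$
This respects products. We write $\Delta_{I,I'}$ for the minor with rows $I$ and columns $I'$. A matrix $g$ is an \defn{$r$-band} if $\bg_{i,i+r}=1$ for all $i$, and $\bg_{ij}=0$ unless $0\leq j-i\leq r$.

For $i\in\Z/n\Z$, let $U_i(c)$ be the periodic matrix which differs from the identity by entries $c$ in the positions $(j,j+1)$ with $j\equiv i$. For $a\in[n-1]$, let $L_a(c)$ be the $n\times n$ matrix which differs from the identity by an entry $c$ in position $(a+1,a)$. A matrix is \defn{neutral} if it is a product of matrices $U_i(c)$ with $c$ a unit, and of constant diagonal matrices whose entries are units.

\subsection{The matrix of a tableau}
Fix $r$. Let $y=(y_{k,j})$, for $k\in[r]$ and $j\in[k,k+n-r]$, be an array of positive elements of $\K$ such that $\sigma=\prod_jy_{k,j}$ does not depend on $k$. We regard $\sigma$ and the $y_{k,j}$ with $j>k$ as the independent variables. Let $W_k$ agree with the identity matrix except that
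$$
(W_k)_{jj}=y_{k,j}\quad(k\leq j\leq k+n-r),\qquad (W_k)_{j,j+1}=1\quad(k\leq j<k+n-r).
$$
Put
$$
A=W_1W_2\cdots W_r,\qquad t_0=(-1)^{n-r-1}\sigma,\qquad
\Omega(c)=\begin{pmatrix}0&\Id_{n-r}\\ c\,\Id_r&0\end{pmatrix}.
$$
Multiplying on both sides by lower unitriangular matrices, we can bring the nontrivial block of $W_k$ to a monomial matrix with ones on the superdiagonal and $-t_0$ in the lower left corner. The product of these $r$ monomial matrices is $\Omega(-t_0)$, and the lengths of their permutations add. By the rule for multiplying Bruhat cells, $A=L\,\Omega(-t_0)L'$ with $L,L'$ lower unitriangular. Define
\begin{equation}\label{eq:g}
g(t)=L\,\Omega(t-t_0)\,L'.
\end{equation}
The coefficient of $t$ in $g$ is supported in the lower left $r\times r$ corner, where it is lower unitriangular. Hence $g$ is an $r$-band with $g(0)=A$. The matrix $g(t_0)$ has rank $n-r$, and its column space $V$ is spanned by the last $n-r$ columns of $A$.

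Let $V_1,\ldots,V_n$ be the rows of the matrix formed by these columns, and extend the sequence by $V_{i+n}=t_0V_i$. For an $(n-r)$-subset $I\subset\Z$ with $\max I-\min I<n$, put $\Pi_I=\det(V_i)_{i\in I}$. Replacing $\min I$ by $\min I+n$ multiplies $\Pi_I$ by $\sigma$. Note that $\Pi_{[n-r]}=1$. We call $V$ \defn{positive} if all its Pl\"ucker coordinates are positive.

\begin{lemma}\label{lem:param}
The map $y\mapsto(V,\sigma)$ is a bijection onto the pairs with $V$ positive and $\sigma>0$. The $\Pi_I$ with $I\subset[n]$ are polynomials with nonnegative coefficients in the $y_{k,j}$ with $j>k$, and these $y_{k,j}$ are Laurent monomials in those $\Pi_I$.
\end{lemma}
\begin{proof}
The minor $\Pi_I$ is a sum over families of non-colliding particles moving from $I=\{i_1<\cdots<i_{n-r}\}$ to $[r+1,n]$ in $r$ steps. At step $k$, a particle at $j$ stays, with weight $(W_k)_{jj}$, or, if $k\leq j<k+n-r$, it may hop to $j+1$ with weight $1$. One such family has the $j$-th particle at $\max(i_j,j+k)$ after step $k$, so $\Pi_I>0$. A particle which stays at $k$ in step $k$ never moves again, so $y_{k,k}$ does not occur.

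For $k\in[r]$ and $0\leq i<n-r$ we have
\begin{equation}\label{eq:rect}
\Pi_{[1,i]\cup[i+k+1,\,n-r+k]}=\prod_{k'\leq k}\ \prod_{j>i+k}y_{k',j}.
\end{equation}
Indeed, the last particle cannot move during the first $k$ steps, so the whole second block waits, and all other moves are forced. Successive ratios of \eqref{eq:rect} give the products $\prod_{j'>j}y_{k,j'}$ for $k\leq j<k+n-r$. Thus \eqref{eq:rect} is an invertible monomial change of variables.

Finally, write a subspace as the column span of $\binom{\Id}{Z}$. Up to sign, the coordinates in \eqref{eq:rect} are the maximal solid minors of $Z$ with lower left corner $(k,i+1)$. When they are nonzero they determine the entries of $Z$ one at a time. Hence each positive $V$ arises from exactly one choice of the $y_{k,j}$ with $j>k$.
\end{proof}

Let $g$ be any $r$-band such that $g(t_0)$ has positive column space $V$. Then
\begin{equation}\label{eq:entries}
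\bg_{j,i+r}=\frac{\Pi_{C\cup\{j\}}}{\Pi_{C\cup\{i\}}},\qquad C=[i+r-n+1,\,i-1],\quad i\leq j\leq i+r .
\end{equation}
To see this, note that for $j\in[i+r-n+1,i+r]$ the entry $\bg_{j,i+r}$ is a fixed linear function of $V_j$. It vanishes for $j\in C$ and equals $1$ for $j=i$. So $g$ is determined by $(V,\sigma)$, and \eqref{eq:g} does not depend on the choice of $L,L'$. The denominators in \eqref{eq:entries} are monomials by \eqref{eq:rect}, so the coefficients of $g$ are Laurent polynomials in the variables.

We call $g$ a \defn{lift} of $b\in B^{r,s}$ if $v(y_{k,j})$ is the number of letters $j$ in row $k$ of $b$, for all $k$ and $j$. In this case $v(\sigma)=s$. For $r=1$, the matrix $g$ is the whirl of \cite{LP}: it has diagonal $y_{1,1},\ldots,y_{1,n}$, ones on the superdiagonal, and $t$ in position $(n,1)$.

\subsection{Three properties of lifts}
The first property is the geometric crystal structure of \cite{BK}.

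\begin{lemma}\label{lem:crystal}
Let $g_1,\ldots,g_m$ be lifts of the factors of $p$, and let $G$ be neutral. Suppose that $\tilde e_ap\neq0$, and let $c>0$ satisfy $v(c)=\varepsilon_a(p)-1$. Then
$$
L_a(c)\,g_1\cdots g_mG=g_1'\cdots g_m'G'\,L_a(c'),
$$
where the $g_i'$ are lifts of the factors of $\tilde e_ap$ with unchanged $\sigma_i$, the matrix $G'$ is neutral, and $v(c')\geq0$.
\end{lemma}
\begin{proof}
We move $L_a(c)$ through a bidiagonal matrix by applying, in rows and columns $a$ and $a+1$, the identity
\begin{equation}\label{eq:2x2}
\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}\alpha&\beta\\0&\delta\end{pmatrix}
=\begin{pmatrix}\alpha/\kappa&\beta\\0&\delta\kappa\end{pmatrix}\begin{pmatrix}1&0\\ c\alpha/(\delta\kappa)&1\end{pmatrix},
\qquad\kappa=1+\frac{c\beta}{\delta}.
\end{equation}
Apply this in turn to the matrices $W_k$ of all the rows $p_1,p_2,\ldots$ of $p$. For the row $p_i$ we have $v(\alpha)=\varphi_a(p_i)$, $v(\delta)=\varepsilon_a(p_i)$ and $\beta\in\{0,1\}$. Let $p_{i_0}$ be the row changed by $\tilde e_a$. It admits both letters $a$ and $a+1$, so $\beta=1$ there.

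By induction on $i$, using \eqref{eq:eta}, the parameter $c_i$ reaching $p_i$ satisfies
$$
v(c_i/\delta)=\begin{cases}\varepsilon_a(p)-\eta_i-1&\text{if }i\leq i_0,\\ \varepsilon_a(p)-\eta_i&\text{if }i>i_0.\end{cases}
$$
Indeed, this number is nonnegative for $i\neq i_0$, so that $\kappa$ is a unit, while for $i=i_0$ it equals $-1$, so that $v(\kappa)=-1$. Hence the new arrays lift $\tilde e_ap$, and every outgoing parameter is positive with nonnegative valuation. A relation $A'=L_a(c)AL_a(-c')$ gives $g'=L_a(c)gL_a(-c')$ by \eqref{eq:g}.

It remains to pass through $G$ with $v(c)\geq0$. The matrix $L_a(c)$ commutes with $U_i(d)$ for $i\not\equiv a$. For the other factors of $G$, the identity \eqref{eq:2x2} applies with $\kappa$ a unit.
\end{proof}

\begin{lemma}\label{lem:vacuum}
If $g$ is a lift of $u^{r,s}$, then
$$
g=\begin{pmatrix}\rho(t)\Id_r&Z\\0&\Id_{n-r}\end{pmatrix}X,\qquad\rho(t)=\sigma+(-1)^{n-r}t,
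$$
where $Z$ is constant and $X$ is neutral.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:param}, the $\Pi_I$ with $I\subset[n]$ are units. Split rows and columns into $[r]$ and $[r+1,n]$. By \eqref{eq:entries},
\begin{equation}\label{eq:blocks}
g=\begin{pmatrix}\sigma\alpha+t\alpha_1&\beta\\ t\gamma&\delta\end{pmatrix},
\end{equation}
where $\alpha,\alpha_1,\beta,\gamma,\delta$ depend only on $V$, and their nonzero entries are units. Since $g(t_0)$ has rank $n-r$, the Schur complement $\sigma\alpha+t(\alpha_1-\beta\delta^{-1}\gamma)$ vanishes at $t_0$. It therefore equals $\rho(t)\alpha$. This gives the factorization, with $Z=\beta\delta^{-1}$ and $X=\left(\begin{smallmatrix}\alpha&0\\t\gamma&\delta\end{smallmatrix}\right)$.

Now take the $r$-band attached to $(V,1)$ and shift its indices by $r$. By \eqref{eq:entries}, the result is the $r$-band $g'$ attached to $(V',1)$, where $V'$ is a cyclic shift of $V$ whose Pl\"ucker coordinates are again units. By Lemma \ref{lem:param}, the matrix $g'(0)=\left(\begin{smallmatrix}\delta&\gamma\\0&\alpha\end{smallmatrix}\right)$ is a product of matrices $W_k$ whose parameters are units. So it is neutral. The periodic matrix of $X$ is that of $g'(0)$ with the indices shifted back. Hence $X$ is neutral too.
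\end{proof}

The coefficients of \eqref{eq:blocks} have nonnegative valuation. Lemma \ref{lem:crystal} with $m=1$ connects any lift to a lift of $u^{r,s}$ by matrices $L_a(\pm c)$ with $v(c)\geq0$. Thus \emph{the coefficients of every lift have nonnegative valuation}.

\begin{lemma}\label{lem:commute}
If $g$ is a lift of $b$ and $X$ is neutral, then $Xg=g'X'$, where $g'$ is a lift of $b$ with the same $\sigma$ and $X'$ is neutral.
\end{lemma}
\begin{proof}
We may assume that $X$ is diagonal or $X=U_i(c)$. In the first case $Xg$ is an $r$-band times a neutral diagonal matrix. In the second case $\kappa=1+c\,\bg_{i+1,i+r}$ is a unit. The matrix $XgU_{i+r}(-c/\kappa)$ is supported in $0\leq j'-j\leq r$, and its entries in positions $(j,j+r)$ are $\kappa$, $\kappa^{-1}$ or $1$. So in both cases $Xg=g'X'$, with $g'$ an $r$-band and $X'$ neutral. The column space of $g'(t_0)$ is $X(t_0)V$.

By Lemma \ref{lem:param} and \eqref{eq:entries}, it suffices to show that $X(t_0)$ multiplies each $\Pi_I$ by a unit. This is clear for diagonal $X$. For $X=U_i(c)$, reduce the indices to $[i+2-n,i+1]$, where the only change is $V_i\mapsto V_i+cV_{i+1}$. The coordinates which change are the $\Pi_{C\cup\{i\}}$ with $C\subset[i+2-n,i-1]$, and they are multiplied by
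$$
1+c\,\Pi_{C\cup\{i+1\}}/\Pi_{C\cup\{i\}} .
$$
For $j<j'<i$ we have the three-term Pl\"ucker relation
$$
\Pi_{j,i}\Pi_{j',i+1}=\Pi_{j,j'}\Pi_{i,i+1}+\Pi_{j,i+1}\Pi_{j',i},
$$
where common indices are suppressed. It shows that $\Pi_{C\cup\{i+1\}}/\Pi_{C\cup\{i\}}$ increases when an element of $C$ is raised. So this ratio is at most its value at $C=[i+r-n+1,i-1]$, which is $\bg_{i+1,i+r}$. Its valuation is therefore nonnegative.
\end{proof}

\section{Formulae for the rigged configuration}\label{sec:results}
\subsection{The main theorem}
Let $M=g_1\cdots g_m$, where $g_i$ is the matrix \eqref{eq:g} for $r_i$ rows, with its own variables. We assume that $r_1+\cdots+r_m=hn$ for an integer $h$. This is no restriction, since we can add factors $B^{1,0}$ and set their variables equal to $1$.

For a color $a$ put
$$
z=z_a=(-1)^{n-a-1}t,\qquad D=[a+1,n],\qquad D^-=\{a\}\cup[a+2,n].
$$
By \eqref{eq:g} and the Cauchy--Binet formula, all minors of $M$ of size $n-a$ are divisible by
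$$
\pi_a=\prod_{i=1}^m\bigl(\sigma_i+(-1)^{n-r_i}t\bigr)^{\max(r_i-a,0)} .
$$
We define
\begin{equation}\label{eq:QP}
Q_a=\Delta_{D,D}(M)/\pi_a,\qquad P_a=\Delta_{D^-,D}(M)/\pi_a,\qquad\chi_a=P_a/Q_a,
\end{equation}
and regard these as functions of $z$. We shall see that $Q_a$ is monic of degree $d=h(n-a)-\sum_i\max(r_i-a,0)$ with distinct roots, and that $\deg P_a<d$. Write
$$
Q_a=\sum_{k=0}^dQ_{a,k}z^k=\prod_{i=1}^d(z+w_i),\qquad\chi_a=\sum_{i=1}^d\frac{c_iw_i}{z+w_i}.
$$
For $I\subset[d]$, $0\leq k\leq d$ and $l\in\Z$, put
\begin{equation}\label{eq:tau}
\tau_I=\prod_{i\in I}c_i\prod_{\substack{i,j\in I\\i<j}}\left(\frac{w_i-w_j}{w_i+w_j}\right)^2,\qquad
\tau^{(a)}_{k,l}=\sum_{|I|=k}\tau_I\prod_{i\in I}w_i^l .
\end{equation}
The sum is symmetric in the roots, so it is a rational function of the variables. We evaluate tropicalizations at a path $p$ by replacing $\sigma_i$ with $s_i$, and each $y_{k,j}$ with the corresponding number of letters.

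\begin{theorem}\label{thm:main}
Let $p\in B^{r_1,s_1}\otimes\cdots\otimes B^{r_m,s_m}$. Then $\Phi(p)$ has at most $d$ strings of color $a$. Complete them by empty strings to a list $(\nu_1,J_1),\ldots,(\nu_d,J_d)$ with $\nu_1\geq\cdots\geq\nu_d$. For $0\leq k\leq d$ and $l\in\Z$ we have
\begin{align}
\trop Q_{a,k}&=\nu_{k+1}+\nu_{k+2}+\cdots+\nu_d,\label{eq:mainQ}\\
\trop\tau^{(a)}_{k,l}&=\min_{|I|=k}\ \sum_{i\in I}(J_i+l\nu_i).\label{eq:maintau}
\end{align}
The functions $Q_{a,k}$ and $\tau^{(a)}_{k,l}$ are subtraction-free.
\end{theorem}

Thus $\nu_k=\trop(Q_{a,k-1}/Q_{a,k})$, and $\trop(\tau^{(a)}_{k,0}/\tau^{(a)}_{k-1,0})$ is the $k$-th smallest rigging. More generally, \eqref{eq:maintau} gives the multiset $\{J_i+l\nu_i\}$ for each $l$. Taking $l$ large matches the riggings with the lengths, so the theorem determines $\Phi(p)$ completely.

All these functions depend only on $M$ and the multiset of pairs $(r_i,\sigma_i)$. They are therefore unchanged by refactorizations of $M$ which permute these pairs, such as the geometric $R$-matrix \cite{F2}.

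\begin{example}
Let $n=3$ and $p=u^{2,1}\otimes\fbox{$2$}=\tilde f_1(u^{2,1}\otimes u^{1,1})$. One choice of lifts is
$$
g_1=\begin{pmatrix}q&q&1\\t&q&1\\t&t&1\end{pmatrix},\qquad
g_2=\begin{pmatrix}1&1&0\\0&q&1\\t&0&1\end{pmatrix}.
$$
Here $\pi_1=q-t$ and $\pi_2=1$. We find $\chi_1=(1+q)/(z+q)$ and $\chi_2=(1+q)/(z+1)$. The pairs $(v(w_1),v(c_1))$ are $(1,-1)$ and $(0,0)$. This agrees with Theorem \ref{thm:f}, by which $\Phi(p)$ consists of one string $(1,-1)$ of color $1$. \qed
\end{example}

\subsection{One-row crystals}\label{sec:rowstatements}
Now let all $r_i=1$, with no condition on $m$. Following \cite{LPS}, let $x_e^{(i+e-1)}$ be the number of letters $i$ in $b_{m+1-e}$. Upper indices are taken modulo $n$, and $\x_e^{(i)}$ is the corresponding geometric variable. For a skew shape $\theta$, the \defn{loop Schur function} is
$$
s^{(0)}_\theta=\sum_{\mathcal T}\prod_{(i,j)\in\theta}\x^{(i-j)}_{\mathcal T(i,j)},
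$$
summed over semistandard tableaux with entries in $[m]$. Those of one-column shapes are the loop elementary symmetric functions, which generate the ring $\LSym_m$. They are also the entries of the periodic matrix of $g_1\cdots g_m$ (see Section \ref{sec:dictionary}). Hence $\tau^{(a)}_{k,0}/\tau^{(a)}_{k-1,0}$ lies in $\Frac(\LSym_m)$, which solves \cite[Problem 5.4]{LPS} for the riggings listed in increasing order.

For a partition $\lambda$ with $\lambda_1\leq n-a$, let $\D_a(\lambda)$ be the union of its translates under the shift by $n-a$ columns to the right and $a$ rows up. The \defn{cylindric loop Schur function} $s^{(0)}_{\D_a(\lambda)}$ is the part of the sum $s^{(0)}_\lambda$ over tableaux whose periodic extension is semistandard. Let $\lambda(a,0)$ be the rectangle with $m$ rows and $n-a$ columns. We get $\lambda(a,k+1)$ from $\lambda(a,k)$ by removing the largest ribbon that contains the bottom row and has at most $n$ boxes.

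\begin{theorem}\label{thm:conj}
For all $p\in B^{1,s_1}\otimes\cdots\otimes B^{1,s_m}$, $a\in[n-1]$ and $k\geq0$,
$$
\trop s^{(0)}_{\D_a(\lambda(a,k))}=\sum_{i>k}\nu^{(a)}_i .
$$
In particular \eqref{eq:conj}, which is \cite[Conjecture 5.3]{LPS}, holds.
\end{theorem}

To state the formula for riggings, let $k\geq0$ and $N\geq\max(1,2k-1)$. Put
\begin{equation}\label{eq:ST}
\begin{aligned}
T&=\textstyle\bigcup_{0\leq j<N}(D+jn),\\
S&=\bigl(T\setminus\{a+1+jn:N-k\leq j<N\}\bigr)\cup\{a+jn:0\leq j<k\}.
\end{aligned}
\end{equation}
List these sets in decreasing order as $T_1>T_2>\cdots$ and $S_1>S_2>\cdots$. Let $\theta(a,k,N)$ be the skew shape whose $j$-th column starts in row $T_j+j$ and has $\max(0,m-T_j+S_j)$ boxes. Write $\Theta_{k,N}=\trop s^{(0)}_{\theta(a,k,N)}$.

\begin{theorem}\label{thm:rig}
List the strings $(\nu_i,J_i)$ of color $a$ by decreasing length, and those of equal length by increasing rigging. Then
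\begin{equation}\label{eq:Theta}
\Theta_{k,N}=\min_{|I|\leq k}\Bigl(\sum_{i\in I}J_i+\sum_{i,j\in I}\min(\nu_i,\nu_j)+N\sum_{i\notin I}\nu_i\Bigr).
\end{equation}
Let $\delta$ be the difference between the largest and smallest of the numbers $0,J_1,J_2,\ldots$. If $k\geq1$ and $N\geq2k-1+\delta$, then
\begin{equation}\label{eq:J}
J_k=\Theta_{k,N}-\Theta_{k-1,N}+(N-2k+1)\,\nu_k .
\end{equation}
\end{theorem}

\begin{example}
Let $n=m=3$, $a=1$ and $p=\fbox{$2\,3^7$}\otimes\fbox{$1^22^33$}\otimes\fbox{$1^32^33^4$}$. By \cite[Example 5.5]{LPS}, the strings of color $1$ are $(13,-5)$ and $(6,-1)$. For $N=3$, the columns of $\theta(1,k,3)$ start in rows $10,10,9,9,8,8$. Their lengths for $k=0,1,2$ are
$$
(3,3,3,3,3,3),\qquad(3,1,2,1,2,2),\qquad(3,1,1,1,2,2).
$$
Minimizing over tableaux gives $\Theta_{0,3}=57$, $\Theta_{1,3}=26$ and $\Theta_{2,3}=25$. So $N=3$ is already large enough here: $26-57+2\cdot13=-5$ and $25-26=-1$. \qed
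\end{example}

In general, the size of the shape in \eqref{eq:J} must depend on $p$.

\begin{proposition}\label{prop:jump}
Let $m=4$. No rational function tropicalizes to the rigging of the longest string of color $1$, even on the paths for which that string is unique.
\end{proposition}
\begin{proof}
Take $p=\fbox{$2^\alpha$}\otimes\fbox{$1^{\alpha+1}$}\otimes\fbox{$1^{\alpha+1}$}\otimes\fbox{$2^\beta$}$ with $\alpha\geq2$ and $\beta=\alpha\pm1$, and run the algorithm of \cite[Section 3.3]{LPS}. The first factor creates the string $(\alpha,-\alpha)$. While the last factor is read, the vacancy number of this string is nonnegative, so the string is never singular. The last factor therefore creates a new string, which is $(\beta,\beta-\min(\alpha,\beta))$. The longest string thus has rigging $-\alpha$ for $\beta=\alpha-1$, and rigging $1$ for $\beta=\alpha+1$. Since $\alpha$ is arbitrary and tropicalizations are Lipschitz functions, the claim follows.
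\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
In Section \ref{sec:types} we attach strings to a rational function, and in Section \ref{sec:rankone} we show how they change under a Kashiwara operator. Section \ref{sec:hurwitz} treats the empty path. The induction is carried out in Section \ref{sec:induction}.

\subsection{Stieltjes functions and their strings}\label{sec:types}
A \defn{Stieltjes function} is a sum $\chi(z)=\sum_{i=1}^dc_iw_i/(z+w_i)$, where $c_i,w_i\in\K$ are positive and the $w_i$ are distinct. We allow $d=0$. We have $\chi=\sum_j(-1)^j\mu_jz^j$ with $\mu_j=\sum_ic_iw_i^{-j}$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:hankel}
H_k^{(l)}:=\det(\mu_{l+i+j})_{0\leq i,j<k}=\sum_{|I|=k}\ \prod_{i\in I}c_iw_i^{-l-2k+2}\prod_{\substack{i,j\in I\\i<j}}(w_i-w_j)^2 .
\end{equation}

When two of the $w_i$ are close, the valuations $v(c_i)$ are not the right riggings, and we use the products $\tau_I$ of \eqref{eq:tau} instead. Let $\R=\{(\nu_i,J_i)\}_{i\in[d]}$ be a multiset of pairs of rational numbers, and write $\nu_I$ for the multiset $\{\nu_i\}_{i\in I}$. We say that $\chi$ has \defn{type} $\R$ if, for every multiset $\Lambda$,
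$$
\min\bigl\{v(\tau_I):\{v(w_i)\}_{i\in I}=\Lambda\bigr\}=\min\Bigl\{\sum_{i\in I}J_i:\nu_I=\Lambda\Bigr\}.
$$
The minimum of the empty set is $\infty$. In particular, the $\nu_i$ are the valuations of the $w_i$.

\begin{lemma}\label{lem:type}
Every Stieltjes function has exactly one type. Suppose each $c_i$ is multiplied by a positive element of valuation $f(v(w_i))$, for some function $f$. Then each pair $(\nu,J)$ of the type becomes $(\nu,J+f(\nu))$.
\end{lemma}
\begin{proof}
The factors of $\tau_I$ with $v(w_i)\neq v(w_j)$ are units. So we may assume that all $v(w_i)$ equal one number $\ell$. Put $\omega(k)=\min_{|I|=k}v(\tau_I)$. The definition says that $\omega(k)$ is the sum of the $k$ smallest $J_i$. This has at most one solution, and it has one if $\omega$ is convex. By \eqref{eq:hankel}, $v(H_k^{(l)})=\omega(k)-\ell k(l+k-1)$. The Desnanot--Jacobi identity
$$
H^{(0)}_{k+1}H^{(2)}_{k-1}=H^{(0)}_kH^{(2)}_k-\bigl(H^{(1)}_k\bigr)^2
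$$
now gives $\omega(k+1)+\omega(k-1)\geq2\omega(k)$. The last claim is immediate from the definition.
\end{proof}

\subsection{A lemma on rank one perturbations}\label{sec:rankone}
\begin{lemma}\label{lem:rankone}
Let $\chi=P/Q$, with $Q=\prod_i(z+w_i)$, be a Stieltjes function whose type $\R$ consists of pairs in $\Z_{\geq0}\times\Z$. Let $\xi$ be the least rigging in $\R$, and let $\ell$ be the greatest length of a pair with rigging $\xi$. Suppose that $c>0$ and that $1-c\chi(0)$ is positive with valuation $1$.

Then $v(c)=-\xi$, and $\tilde\chi=\chi/(1-c\chi)$ is a Stieltjes function whose denominator in lowest terms is $\tilde Q=Q-cP$. Its type is obtained from $\R$ by rules {\rm(1)} and {\rm(2)} of Theorem \ref{thm:f}.
\end{lemma}
\begin{proof}
We have $v(c\chi(0))=0$ and $v(\chi(0))=\xi$, so $v(c)=-\xi$. Order the roots so that $0=w_0<w_1<\cdots<w_d$. The function $\chi$ decreases between its poles, and $\chi(0)<1/c$. So $1-c\chi$ has a zero in each interval $(-w_i,-w_{i-1})$, and the residue of $\tilde\chi$ there is positive. Hence $\tilde\chi$ is a Stieltjes function with $d$ poles. Let $\tilde\R$ be its type.

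\emph{The lengths.} For $z>0$,
$$
\frac{\tilde Q(z)}{Q(z)}=1-c\chi(0)+\sum_i\frac{c\,c_iz}{z+w_i}
$$
is a sum of positive terms. Its valuation is the minimum of $1$ and the numbers $J_i-\xi+\max(v(z)-\nu_i,0)$. The riggings are integers, so the terms with $J_i>\xi$ can be dropped, and
\begin{equation}\label{eq:ratio}
v\bigl(\tilde Q(z)/Q(z)\bigr)=\min(v(z),\ell+1)-\min(v(z),\ell).
\end{equation}
Since $v(Q(z))=\sum_i\min(v(z),\nu_i)$, and similarly for $\tilde Q$, the lengths in $\tilde\R$ are those in $\R$ with one $\ell$ replaced by $\ell+1$.

\emph{An invariant.} For a multiset $\Lambda$ of nonnegative integers and $j\geq1$, let $\Lambda'_j$ be the number of its elements that are at least $j$. Put
$$
\langle\Lambda,\bar\Lambda\rangle=\sum_{\alpha\in\Lambda,\,\beta\in\bar\Lambda}\min(\alpha,\beta)=\sum_{j\geq1}\Lambda'_j\bar\Lambda'_j .
$$
For $|\Lambda|=|I|=k\leq d$, define
$$
\delta_j(I)=(\nu_I)'_j-\Lambda'_j,\qquad E(I)=\sum_{i\in I}J_i+\sum_{j\geq1}\delta_j(I)^2,\qquad\Gamma_\R(\Lambda)=\min_{|I|=k}E(I).
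$$

The function $\Gamma_\R$ determines $\R$. Indeed, its minimum over $|\Lambda|=k$ is the sum of the $k$ smallest riggings, so it determines the riggings. If exactly $k$ riggings are at most some number $J$, the minimum is attained at a unique $\Lambda$, namely the multiset of lengths of those $k$ pairs.

Consider the kernel
$$
\mathcal K(z,z')=Q(z)Q(z')\,\frac{\chi(z')-\chi(z)}{z-z'}=Q(z)Q(z')\sum_i\frac{c_iw_i}{(z+w_i)(z'+w_i)}.
$$
It is unchanged when $(Q,\chi)$ is replaced by $(\tilde Q,\tilde\chi)$. Choose distinct positive $z_1,\ldots,z_k$ whose valuations form $\Lambda$. The Cauchy--Binet formula and Cauchy's determinant give
$$
\frac{\det(\mathcal K(z_s,z_{s'}))}{\prod_{s<s'}(z_s-z_{s'})^2}
=\prod_sQ(z_s)^2\sum_{|I|=k}\frac{\prod_{i\in I}c_iw_i\prod_{i,j\in I,\,i<j}(w_i-w_j)^2}{\prod_s\prod_{i\in I}(z_s+w_i)^2}.
$$
All terms are positive. The term indexed by $I$ has valuation $v(\tau_I)+\langle\Lambda_I,\Lambda_I\rangle-2\langle\Lambda_I,\Lambda\rangle$, where $\Lambda_I=\{v(w_i)\}_{i\in I}$. So the whole expression has valuation $2\langle\nu_{[d]},\Lambda\rangle+\Gamma_\R(\Lambda)-\langle\Lambda,\Lambda\rangle$. Comparing with the same computation for $\tilde\chi$, we get
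\begin{equation}\label{eq:Gamma}
\Gamma_{\tilde\R}(\Lambda)+2\Lambda'_{\ell+1}=\Gamma_\R(\Lambda).
\end{equation}

\emph{The riggings.} It remains to check that the multiset produced by rules (1) and (2) also satisfies \eqref{eq:Gamma}. Let $*$ be the index of the pair $(\ell,\xi)$ that is changed. Let $\tilde E(I)$ be $2\Lambda'_{\ell+1}$ plus the value of $E(I)$ for the new multiset. Write $\delta_j=\delta_j(I)$, computed in $\R$, and $\delta=\delta_{\ell+1}$. Then
$$
\tilde E(I)-E(I)=\begin{cases}-1-2(\nu_I)'_{\ell+1}+(2\delta+1)+2\Lambda'_{\ell+1}=0&\text{if }*\in I,\\
-2(\nu_I)'_{\ell+1}+2\Lambda'_{\ell+1}=-2\delta&\text{if }*\notin I.\end{cases}
$$
To prove $\min E=\min\tilde E$, it is thus enough to find, whenever $*\notin I$ and $\delta\neq0$, a $k$-set $I^*\ni*$ with $E(I^*)\leq\min(E(I),\tilde E(I))$. We obtain $I^*$ by exchanging one element $i\in I$ for $*$.

If $\delta>0$, let $i$ be a shortest pair in $I$ with $\nu_i>\ell$. Then $J_i\geq\xi+1$. For $\ell<j\leq\nu_i$ we have $(\nu_I)'_j=(\nu_I)'_{\ell+1}$, so $\delta_j\geq\delta$. Hence
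$$
E(I^*)-E(I)=\xi-J_i+\sum_{j=\ell+1}^{\nu_i}(1-2\delta_j)\leq-2\delta .
$$
If $\delta<0$, then $(\nu_I)'_{\ell+1}<k$, and we let $i$ be a longest pair in $I$ with $\nu_i\leq\ell$. For $\nu_i<j\leq\ell$ we again have $(\nu_I)'_j=(\nu_I)'_{\ell+1}$, so $\delta_j\leq\delta$. Hence
$$
E(I^*)-E(I)=\xi-J_i+\sum_{j=\nu_i+1}^{\ell}(1+2\delta_j)\leq0 .
$$
In both cases $I^*$ has the required property.
\end{proof}

\subsection{Hurwitz matrices and the empty path}\label{sec:hurwitz}
Let $M(t)$ be a polynomial matrix with $M(0)$ upper triangular and invertible. Put $E=[a+2,n]$, and expand in $z=z_a$:
$$
\chi=\frac{\Delta_{D^-,D}(M)}{\Delta_{D,D}(M)}=\sum_j(-1)^j\mu_jz^j,\qquad
\psi=\frac{\Delta_{D,D}(M)}{\Delta_{E,E}(M)}=\sum_j\psi_jz^j .
$$

\begin{lemma}\label{lem:hurwitz}
Every minor of the Toeplitz matrix $(\psi_{j-i})$, and every minor of the Hankel matrix $(\mu_{i+j})$, is a minor of $\bM$ divided by a product of diagonal entries of $M(0)$. In particular, for the sets \eqref{eq:ST},
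\begin{equation}\label{eq:STminor}
\Delta_{S,T}(\bM)=\Delta_{D,D}(M(0))^N\,H_k^{(N-2k+1)} .
\end{equation}
\end{lemma}
\begin{proof}
The Schur complement of the block $E$ in $M(t)$ has the entries $\chi\psi$ and $\psi$ in positions $(a,a+1)$ and $(a+1,a+1)$. The submatrix of $\bM$ on $[Nn]$ is the block Toeplitz matrix of $M(t)$ modulo $t^N$. So its Schur complement with respect to $\tilde E=\bigcup_{0\leq j<N}(E+jn)$ is the block Toeplitz matrix of the previous Schur complement.

Let $\mathcal H$ be the $2N\times N$ matrix whose rows are the coefficient vectors, modulo $z^N$, of $\chi\psi,\ \psi,\ z\chi\psi,\ z\psi,\ldots$. Label the rows $a,\ a+1,\ a+n,\ a+1+n,\ldots$ and the columns $a+1,\ a+1+n,\ldots$. Then a minor of $\mathcal H$, multiplied by $\Delta_{E,E}(M(0))^N$, is the minor of $\bM$ with the same labels and with $\tilde E$ adjoined to rows and columns. There is no extra sign: an index in period $i$ passes $i(n-a-1)$ elements of $\tilde E$, and this is absorbed by the change from $t$ to $z$. The claim on $(\psi_{j-i})$ follows.

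Now let $I=\{i_1<\cdots<i_k\}$ and $I'=\{j_1<\cdots<j_k\}$ lie in $[0,N-1]$, with $i_k\leq j_1$. Take the $N\times N$ minor of $\mathcal H$ with rows $z^i\chi\psi$ for $i\in I$ and $z^j\psi$ for $j\notin I'$. Dividing all the rows by the series $\psi$ divides the determinant by $\psi_0^N$. The row $z^{i_s}\chi$ is then in position $i_s+s$, and the rows $z^j$ are standard basis vectors. Laplace expansion shows that the minor equals
$$
\psi_0^N(-1)^{\binom k2}\det(\mu_{j_{s'}-i_s})_{s,s'}=\psi_0^N\det(\mu_{j_{s'}-i_{k+1-s}})_{s,s'} .
$$
Every minor of $(\mu_{i+j})$ has this form. The choice $I=[0,k-1]$, $I'=[N-k,N-1]$ gives \eqref{eq:STminor}.
\end{proof}

We need two classical facts about real power series. A rational function with nonzero constant term whose Toeplitz matrix is totally nonnegative has only real zeros \cite{AESW}. If $(\mu_{i+j})$ and $(\mu_{i+j+1})$ are positive semidefinite, then the $\mu_j$ are the moments of a positive measure on $[0,\infty)$, and this measure has finite support when the rank is finite \cite{ShT}.

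\begin{lemma}\label{lem:base}
Let $M$ be neutral, and define $P_a,Q_a,\chi_a$ by \eqref{eq:QP} with $\pi_a=1$. If $\chi_a$ vanishes at infinity, then $P_a$ and $Q_a$ are coprime, and $\chi_a$ is a Stieltjes function whose type consists of pairs $(0,0)$.
\end{lemma}
\begin{proof}
First suppose that the parameters of $M$ are positive real numbers, so that $\bM$ is totally nonnegative. The minors of size $n-a$ of each factor of $M$ are polynomials in $z_a$ with nonnegative coefficients. So the same holds for $Q_a$, and $Q_a(0)>0$. Here $Q_n=1$, and $Q_0=\det M$ is a nonzero constant.

By Lemma \ref{lem:hurwitz}, the Toeplitz matrix of $Q_a/Q_{a+1}$ is totally nonnegative, so its zeros are real. By downward induction on $a$, all roots of each $Q_a$ are real, and hence negative in the variable $z_a$. The Desnanot--Jacobi identity
$$
Q_{a-1}Q_{a+1}=Q_a\,\Delta_{D^-,D^-}(M)-P_a\,\Delta_{D,D^-}(M)
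$$
shows that a common root of $P_a$ and $Q_a$ is a root of $Q_{a-1}Q_{a+1}$. This is impossible because $z_{a\pm1}=-z_a$.

The Hankel matrix of $\chi_a$ is totally nonnegative by Lemma \ref{lem:hurwitz}, and it has finite rank. So its entries are the moments of a finitely supported positive measure on $[0,\infty)$. There is no atom at $0$ because $\chi_a(\infty)=0$. Thus $\chi_a$ is a Stieltjes function with real $w_i$ and $c_i$.

In general, each coefficient of $P_a$ and $Q_a$ is a polynomial with nonnegative coefficients in the parameters, so it is zero or a unit. Setting $q=0$ therefore preserves degrees and leads to the real case. Simple real roots lift to $\K$ by Hensel's lemma. So the $w_i$ are units with distinct constant terms, and the $c_i$ are units. Every $\tau_I$ is then a unit.
\end{proof}

\subsection{The induction}\label{sec:induction}
Let $g_1,\ldots,g_m$ be lifts of the factors of $p$, let $G$ be neutral, and put $M=g_1\cdots g_mG$. We now impose no condition on $\sum r_i$, and we define $P_a,Q_a,\chi_a$ by \eqref{eq:QP}. Note that $\Delta_{D,D}(M(0))$ is positive, and its valuation is the number of letters of $p$ greater than $a$.

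There is a unique upper unitriangular matrix $F$ over $\K(t)$ such that $F^{-1}M$ is lower triangular. By Cramer's rule, the entries in column $a+1$ of $F$ and in row $a$ of $F^{-1}$ are polynomials divided by $Q_a$. Moreover $F_{a,a+1}=\chi_a$. We call $M$ \defn{based} if $F$ tends to the identity as $t\to\infty$.

Multiplying $M$ on the right by a lower unitriangular matrix changes neither $F$ nor the $Q_b$. Multiplying it on the left by $L_a(c)$ replaces $F$ by
\begin{equation}\label{eq:F}
L_a(c)\,F\,L_a(-c/\kappa)\diag(1,\ldots,\kappa,\kappa^{-1},\ldots,1),\qquad\kappa=1+c\chi_a,
\end{equation}
with $\kappa$ in position $a$. This preserves the property of being based. It multiplies $Q_a$ by $\kappa$ and fixes the other $Q_b$. Reading the superdiagonal of \eqref{eq:F}, we find
\begin{equation}\label{eq:chi}
\chi_a\mapsto\chi_a/\kappa,\qquad
\chi_{a-1}\mapsto\kappa\chi_{a-1}-cF_{a-1,a+1},\qquad
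\chi_{a+1}\mapsto\kappa\chi_{a+1}-c(F^{-1})_{a,a+2},
\end{equation}
while the other $\chi_b$ are fixed.

\begin{theorem}\label{thm:lift}
Suppose that $M=g_1\cdots g_mG$ is based. Then for every color $a$, the polynomials $P_a$ and $Q_a$ are coprime and $\chi_a$ is a Stieltjes function. Its type consists of the strings of color $a$ in $\Phi(p)$, together with some number of empty strings.
\end{theorem}
\begin{proof}
We use induction on $m$, and for fixed $m$ on the sum of the entries of $p$. The case $m=0$ is Lemma \ref{lem:base}.

\emph{Case 1: $p'=\tilde e_ap\neq0$ for some $a$.} Choose $c>0$ with $v(c)=\varepsilon_a(p)-1=\varepsilon_a(p')$. By Lemma \ref{lem:crystal} and \eqref{eq:F}, $M'=L_a(c)ML_a(-c')$ is a based matrix of the same form for $p'$, with the same $\pi_b$. So the theorem holds for $M'$. We mark its data with primes, and recover those of $M$ from \eqref{eq:chi} with $-c$ in place of $c$. Here $\kappa=1-c\chi'_a=Q_a/Q'_a$.

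The path $p$ has one more letter greater than $a$ than $p'$ has. So $\kappa(0)$ is positive with valuation $1$, and Lemma \ref{lem:rankone} applies to $\chi'_a$. It shows that the least rigging in the type of $\chi'_a$ is $-v(c)=-\varepsilon_a(p')$. This is the number $\xi$ of Theorem \ref{thm:f} for $p'$. If a nonempty string has rigging $\xi$, the lemma and the theorem select the same pair $(\ell,\xi)$. Otherwise $\xi=0$ and both select an empty string. Thus the type of $\chi_a$ is as required for $p=\tilde f_ap'$.

Let $b=a\pm1$. Then $Q_b=Q'_b$. At a root $z_b=-w$ of $Q_b$ we have $z_a=w>0$, so $Q'_a$ does not vanish there. The terms of \eqref{eq:chi} involving $F$ have denominator $Q'_a$, so they are regular at this point. Hence the residue of $\chi'_b$ is multiplied by $\kappa(w)>0$. By \eqref{eq:ratio}, the valuation of $\kappa(w)$ is $1$ if $v(w)>\ell$ and $0$ otherwise. Since $\chi_b=P_b/Q_b$ vanishes at infinity, it is a Stieltjes function with the same poles as $\chi'_b$. By Lemma \ref{lem:type}, its type is given by rule (3) of Theorem \ref{thm:f}. For the other colors nothing changes.

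\emph{Case 2: $\tilde e_ap=0$ for all $a$.} Then $p=u^{r,s}\otimes p'$. By Lemma \ref{lem:vacuum} and repeated use of Lemma \ref{lem:commute},
$$
M=\begin{pmatrix}\rho\,\Id_r&Z\\0&\Id_{n-r}\end{pmatrix}M',\qquad M'=g_2'\cdots g_m'G',\qquad\rho=\sigma_1-z_r,
$$
where the $g_i'$ lift the factors of $p'$ and $G'$ is neutral. The power of $\rho$ in $\Delta_{D,D}(M)$ is the one removed by $\pi_a$, so $Q_a=Q'_a$ for all $a$. In block form,
$$
F_{11}=F'_{11},\qquad F_{22}=F'_{22},\qquad F_{12}=\rho F'_{12}+ZF'_{22}.
$$
Hence $M'$ is based, and the theorem holds for it. We have $\chi_a=\chi'_a$ for $a\neq r$, and $\chi_r=(\sigma_1-z_r)\chi'_r+\text{constant}$. So each $c_i$ of color $r$ is multiplied by $\sigma_1+w_i$, which is positive with valuation $\min(s,v(w_i))$. Lemmas \ref{lem:type} and \ref{lem:uRC} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose any lifts, and take $G=\Id$. Since $M$ is an $hn$-band, $t^{-h}M(t)$ tends to a lower unitriangular matrix as $t\to\infty$. So $M$ is based, and $Q_a$ has degree $d$ and leading coefficient $\pm1$. By Theorem \ref{thm:lift} its roots are distinct and negative. As $Q_a(0)>0$, it is monic.

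The coefficient $Q_{a,k}$ is the elementary symmetric function of degree $d-k$ in the $w_i$, so its valuation is the right side of \eqref{eq:mainQ}. By the definition of type, $v(\tau^{(a)}_{k,l})$ is the right side of \eqref{eq:maintau}. Taking lifts with generic leading coefficients proves both formulae.

It remains to show that the functions are subtraction-free. We use Handelman's theorem \cite[Theorem V.6]{H}: if every initial form of a real Laurent polynomial $f$ is positive on the positive orthant, then $f$ is a ratio of two Laurent polynomials with nonnegative coefficients.

Put $\Xi=\prod_{i<j}(w_i+w_j)^2$, and let $f$ be one of $Q_{a,k}$, $\Xi$ and $\Xi\,\tau^{(a)}_{k,l}$. Each is a Laurent polynomial in the variables. For the last one, substitute $c_iw_i=P_a(-w_i)/\prod_{j\neq i}(w_j-w_i)$. The result is symmetric in the $w_i$ and has at most simple poles along $w_i=w_j$, so it has none there. Its only denominators are then powers of $\prod_iw_i=Q_a(0)$, which is a monomial.

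By Theorem \ref{thm:lift}, at every lift $f$ is positive and $v(f)$ depends only on the valuations of the variables. We claim the same at every positive point with integer valuations. In each factor, substitute $V_i\mapsto\zeta^iV_i$ and $\sigma\mapsto\zeta^n\sigma$. By \eqref{eq:entries} this multiplies $\bg_{ij}$ by $\zeta^{r+i-j}$. So it multiplies the $w_i$ by $\zeta^n$, the $c_i$ by $\zeta^{-1}$, and $f$ by a power of $\zeta$. By \eqref{eq:rect}, it multiplies
$$
\prod_{j'>j}y_{k,j'}\quad\text{by}\quad\zeta^{\,n-r-j+2k-1}\qquad(k\leq j<k+n-r).
$$
Thus every $y_{k,j}$ acquires a positive power of $\zeta$, and the displayed exponent grows by one from $(k,j)$ to $(k+1,j+1)$. If $\zeta$ is a high power of $q$, the new valuations are therefore those of a semistandard tableau. This proves the claim.

Consequently, for each integer vector $x$ and all positive real $\epsilon_i$, the value of $f$ at $(\epsilon_iq^{x_i})$ is positive with valuation $\trop f(x)$. This says that every initial form of $f$ is positive on the positive orthant, and Handelman's theorem applies. \qed

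\section{Cylindric loop Schur functions and riggings}\label{sec:rows}
In this section all $r_i=1$, so $\pi_a=1$. We place $m'$ factors $B^{1,0}$ on the left of $p$, where $m'$ is large and $n$ divides $m+m'$. This leaves $\Phi(p)$ unchanged. It adds variables $\x_e^{(i)}$, for $m<e\leq m+m'$, whose tropical values are $0$. Thus
$$
M=W(\x_{m+m'})\cdots W(\x_2)W(\x_1),
$$
where $W(\x_e)$ is the whirl with $i$-th diagonal entry $\x_e^{(i+e-1)}$.

\subsection{Minors and tableaux}\label{sec:dictionary}
We recall the correspondence between paths and tableaux from \cite{LP,LPS}. A minor $\Delta_{S,T}(\bM)$ is a sum over families of non-colliding particles on $\Z$, in which particle $j$ goes from $S_j$ to $T_j$. In the factor $W(\x_e)$, a particle at $i$ either hops to $i+1$ with weight $1$, or stays with weight $\x_e^{(i+e-1)}$.

Record the indices $e$ at which particle $j$ stays, in increasing order, in column $j$ of a diagram, starting in row $T_j+j$. The column has $m+m'-T_j+S_j$ boxes. Its $i$-th entry $e$ records a stay at $T_j-e+i$, which has weight $\x_e^{(T_j+i-1)}$. This is the weight of that box in a loop Schur function. Just before the last $e$ factors, particle $j$ is at $T_j-e$ plus the number of entries at most $e$ in column $j$. So the particles avoid each other exactly when the filling is semistandard. Hence $\Delta_{S,T}(\bM)$ is a loop Schur function in $m+m'$ sets of variables.

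The added variables are removed by the following observation.

\begin{lemma}\label{lem:trim}
Let $\theta^+$ be a skew or cylindric shape whose columns have at most $m+m'$ boxes. Let $\theta$ be obtained by deleting the lowest $m'$ boxes of each column, or all of them if there are fewer. If all $x_e^{(i)}\geq0$, then
$$
\trop s^{(0)}_{\theta^+}(x_1,\ldots,x_m,0,\ldots,0)=\trop s^{(0)}_\theta(x_1,\ldots,x_m).
$$
\end{lemma}
\begin{proof}
A tableau of shape $\theta^+$ has entries at most $m$ on $\theta$. Restriction to $\theta$ does not increase the tropical weight. Conversely, extend a tableau of shape $\theta$ by filling the deleted boxes of each column with $m+m',\,m+m'-1,\ldots$ from the bottom up. The lowest boxes of the columns move weakly upward from left to right, so the result is semistandard. It has the same tropical weight.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conj}}
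Expand $Q_a=\Delta_{D,D}(M)$ by the Cauchy--Binet formula. A nonzero minor of size $n-a<n$ of a whirl has a single term, describing a move of $n-a$ particles on $\Z/n\Z$. A hop from $n$ to $1$ contributes $(-1)^{n-a-1}t=z$. So $Q_{a,k}$ is the sum over non-colliding families on $\Z/n\Z$, from $D$ to $D$, with $k$ such hops.

Lift these to periodic families on $\Z$. Number the points of $D+n\Z$ as $\cdots>T_0>T_1>\cdots$, with $T_1=n$. The particle ending at $T_j$ starts at $T_{j+k}$. Apply the correspondence of Section \ref{sec:dictionary}. Columns $1,\ldots,n-a$ start in row $n+1$, which has the same colors as row $1$. Column $j+n-a$ is column $j$ moved up by $a$ rows. Hence $Q_{a,k}$ is a cylindric loop Schur function.

By Lemma \ref{lem:trim} and \eqref{eq:mainQ}, we have $\sum_{i>k}\nu_i^{(a)}=\trop s^{(0)}_{\D_a(\lambda)}$, where $\lambda$ has column lengths $\max(0,\ell_j)$ with
$$
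\ell_j=m-(T_j-T_{j+k})=m-k-a\left\lfloor\frac{j+k-1}{n-a}\right\rfloor\qquad(1\leq j\leq n-a).
$$

We check that $\lambda=\lambda(a,k)$ by induction on $k$. This is clear for $k=0$. We always have $\ell_1\geq\cdots\geq\ell_{n-a}\geq\ell_1-a$, and passing from $k$ to $k+1$ changes the sequence to
$$
(\ell_2-1,\ \ldots,\ \ell_{n-a}-1,\ \ell_1-a-1).
$$
If $\ell_1>a$, this removes a ribbon of $n$ boxes which meets every column and contains the bottom row. If $\ell_1\leq a$, the whole rim of $\lambda$ has fewer than $n$ boxes, and it is the whole rim that is removed. In both cases this is the rule defining $\lambda(a,k+1)$. \qed

\subsection{Proof of Theorem \ref{thm:rig}}
By Section \ref{sec:dictionary} and Lemma \ref{lem:trim}, $\Theta_{k,N}$ is the valuation of $\Delta_{S,T}(\bM)$ at any lift. By \eqref{eq:STminor}, \eqref{eq:hankel} and Theorem \ref{thm:lift}, this valuation is
$$
N\sum_i\nu_i+\min_{|I|=k}\Bigl(\sum_{i\in I}\bigl(J_i-(N-1)\nu_i\bigr)+2\sum_{\substack{i,j\in I\\i<j}}\min(\nu_i,\nu_j)\Bigr).
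$$
For large $m'$ the list contains at least $k$ empty strings, so this is \eqref{eq:Theta}.

For $I=\{i_1<\cdots<i_k\}$, the expression being minimized equals
$$
\sum_{j=1}^k\bigl(J_{i_j}-(N+1-2j)\,\nu_{i_j}\bigr).
$$
Since $i_j\geq j$, either $\nu_{i_j}=\nu_j$ and $J_{i_j}\geq J_j$, or else $\nu_{i_j}\leq\nu_j-1$. If $N+1-2k\geq\delta$, then in both cases the $j$-th term is at least $J_j-(N+1-2j)\nu_j$. So the minimum is attained at $I=[k]$. The same holds with $k-1$ in place of $k$, and subtracting gives \eqref{eq:J}. \qed

\end{document}
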